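# The Redundancy–Delay Exponent of Lossless Source Coding via Rényi Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how fast the normalized cumulant generating function of the code length can approach the Rényi entropy when every source symbol must be decodable after $d$ further symbols. Average length is a special case. Let $q$ be the smallest mass of Campbell's scaled distribution, which for average length is the source distribution itself. Unless this distribution is dyadic, the least redundancy of a memoryless source lies between $q^{2d+o(d)}$ and $O(q^{4d/3})$. It equals $q^{2d+o(d)}$ whenever one of the masses is transcendental, and it equals $q^{4d/3+o(d)}$ whenever all the masses are integer multiples of $q$. The redundancy–delay exponent of Shayevitz, Meron, Feder and Zamir is thereby found for all but countably many sources, and it is shown to be infinite only for dyadic sources.

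## I. Introduction

### A. Prior work

Campbell [1] proposed measuring a variable-length source code by the normalized cumulant generating function of its codeword lengths. This criterion has a parameter $\rho$. It penalizes long codewords when $\rho>0$, and it reduces to the average length as $\rho\to0$. For a memoryless source, its optimal value tends to the Rényi entropy of order $\frac1{1+\rho}$, the quantity that also governs guessing moments [2]. Courtade and Verdú [3], and then Sason and Verdú [4], bounded the distance from this limit at finite blocklength.

A principal reason to keep the blocklength small is delay. A block code is only one way of meeting a delay constraint, however, and the codes in [3] and [4] have their codeword boundaries signalled at no cost. This leaves a basic question. How close to the limit can an arbitrary code come if it produces a single bit stream, and each source symbol must be recoverable once $d$ further symbols have been encoded?

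For average length, the question has a long history. For typical sources, the redundancy of Huffman block codes decays as the reciprocal of the blocklength [5]. Variable-to-variable codes do better, but the decay remains polynomial for almost all sources [6], [7]. Arithmetic coding has zero redundancy and bounded expected delay [8], but its worst-case delay is unbounded.

Shayevitz, Meron, Feder and Zamir [9] formulated the problem for general sequential encoders and showed that the redundancy can decay exponentially in $d$. For a source on $K$ letters with smallest mass $p_{\min}$, they bounded the optimal exponent $E$ by

$$H_2(X)\;\le\;E\;\le\;8\log\frac{K}{p_{\min}},\tag{1}$$

where the upper bound holds for almost all sources. They left open the value of $E$, and whether the sources with infinite exponent are exactly the dyadic ones. We are not aware of any later improvement of (1), or of a counterpart for Campbell's criterion.

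### B. Organization of the paper

Section II defines the Rényi measures and the coding problem. Section III states the main result. For average length it gives $E=2\log\frac1{p_{\min}}$ outside a countable set of sources, and $E\le2\log\frac1{p_{\min}}$ for every non-dyadic source. Section IV proves the lower bounds on the redundancy, and Section V constructs the codes. Two technical lemmas are proved in the appendices.

Several ingredients have precedents. The output sets in Section IV come from [9], as does the observation that a delay constraint limits the resolution of their measures. The use of integer combinations of near-integers is classical in the study of Pisot numbers [10]. Giving a source word one codeword for each term in a binary expansion of its probability is the principle of homophonic coding [11]. Letting later source symbols choose among these codewords is akin to bits-back coding [12] and to almost instantaneous codes [13].

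## II. Preliminaries

Logarithms are to base 2. A *power of two* is a number $2^e$ with $e\in\mathbb Z$, and $\|y\|$ is the distance from $y$ to the nearest integer. The source $X_1,X_2,\ldots$ is i.i.d., with a positive probability mass function $P$ on an alphabet $\mathcal A$ of $K\ge2$ letters. The length of a word $w$ is $|w|$. Mass functions on $\mathcal A$ are extended to words, and to sets of sequences, as product measures.

**Definition 1.** The Rényi entropy and the Rényi divergence are

$$H_\alpha(X)=\frac1{1-\alpha}\log\sum_xP^\alpha(x),\qquad D_\beta(Q\|\nu)=\frac1{\beta-1}\log\sum_xQ^\beta(x)\,\nu^{1-\beta}(x),$$

where $\beta>0$, $Q$ is a probability mass function and $\nu$ is a positive function. Both are extended by continuity to order 1, and $H_{-\infty}(X)=\log\frac1{\min_xP(x)}$.

Throughout, $\rho>-1$ is fixed, and $\frac1\rho\log\mathbb E[2^{\rho Z}]$ means $\mathbb E[Z]$ when $\rho=0$. The *scaled distribution* is

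$$Q(x)=\frac{P^{1/(1+\rho)}(x)}{\sum_{x'}P^{1/(1+\rho)}(x')}.\tag{2}$$

Write $q=\min_xQ(x)$, $p=\max_xQ(x)$, and

$$\Theta=\log\frac1q=\frac{H_{-\infty}(X)+\rho\,H_{\frac1{1+\rho}}(X)}{1+\rho}.\tag{3}$$

We call $Q$ *dyadic* if all its masses are powers of two.

**Lemma 1.**

a) For every function $\ell\colon\mathcal A^n\to\mathbb R$,
$$\frac1\rho\log\mathbb E\big[2^{\rho\,\ell(X^n)}\big]=nH_{\frac1{1+\rho}}(X)+D_{1+\rho}(Q^n\|2^{-\ell}).\tag{4}$$

b) $D_\beta(Q\|\nu)$ is non-decreasing in $\beta$.

c) If $\sum\nu\le1$, then $D_\beta(Q\|\nu)\ge\min\{1,\beta\}\,D_{1/2}(Q\|\nu)\ge0$.

*Proof.* Item a) follows by substituting (2); it is the identity used to prove [4, Theorem 1]. Item b) is the monotonicity of the power means of $Q/\nu$. In c), the second inequality is Cauchy–Schwarz, and the first follows from b) if $\beta\ge\frac12$. If $\beta<\frac12$, Hölder's inequality gives $\sum Q^\beta\nu^{1-\beta}\le(\sum\sqrt{Q\nu})^{2\beta}$, so $D_\beta\ge\frac\beta{1-\beta}D_{1/2}$. ∎

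**Definition 2** [9]. A *sequential code* is a map $f\colon\mathcal A^*\to\{0,1\}^*$ such that $f(s)$ is a prefix of $f(sx)$ for every word $s$ and letter $x$. It has *delay* $d$ if, for all distinct words $s,s'$ of equal length and all $u,u'\in\mathcal A^d$, neither of $f(su)$ and $f(s'u')$ is a prefix of the other.

Thus the bits produced by time $n+d$ determine $X^n$, whatever bits follow. A prefix code applied to blocks of $d+1$ symbols is one example. In [9], bits are also required to be released as soon as they are determined. That convention advances the output by at most $d+1$ source symbols and does not affect the next definition.

**Definition 3.** The least *redundancy* at delay $d$ is

$$R_d=\inf_f\ \limsup_{n\to\infty}\frac1{n\rho}\log\mathbb E\big[2^{\rho|f(X^n)|}\big]-H_{\frac1{1+\rho}}(X),\tag{5}$$

where the infimum is over sequential codes with delay $d$. Let $\underline E$ and $\overline E$ be the lower and upper limits of $\frac1d\log\frac1{R_d}$. When they coincide, their common value $E$ is the *redundancy–delay exponent*.

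## III. The Redundancy–Delay Exponent

If $Q$ is dyadic, a symbol-by-symbol code has zero redundancy. The following result treats all other sources.

**Theorem 1.** Suppose that $Q$ is not dyadic.

a) The exponents satisfy
$$\tfrac43\,\Theta\le\underline E\le\overline E\le2\,\Theta.\tag{6}$$

b) If some mass of $Q$ is transcendental, then
$$E=\frac2{1+\rho}\Big[H_{-\infty}(X)+\rho\,H_{\frac1{1+\rho}}(X)\Big]=2\,\Theta.\tag{7}$$
Moreover, for every $\eta>0$, only finitely many $Q$ on $\mathcal A$ with $q\ge\eta$ have $\underline E<2\Theta-\eta$.

c) If all masses of $Q$ are integer multiples of $1/b$ for an integer $b$, then $\overline E\le\frac43\log b$. In particular, if they are all integer multiples of $q$, then $E=\frac43\Theta$.

**Remark 1.** For each $\rho$, (7) holds for all but countably many $P$. For each non-equiprobable $P$, it holds for all but countably many $\rho$. At $\rho=0$ it reads $E=2H_{-\infty}(X)$. Since $H_2(X)\le H_{-\infty}(X)$, (6) strictly improves both sides of (1) for every non-dyadic source.

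**Remark 2.** The theorem does not give the exact exponent of an algebraic $Q$ whose masses are not all multiples of $q$. For these countably many distributions we have only the stated bounds. No claim is made about the complexity of the codes.

**Example 1.** Let $P=(\frac47,\frac27,\frac17)$, as in [4, Example 7], and let $\rho=0$. The two sides of (1) are $1.22$ and $35.14$. Theorem 1 gives $E=\frac43\log7\approx3.74$. Along transcendental sources converging to $P$, the exponent tends to $2\log7\approx5.61$. The exponent is therefore discontinuous in the source.

## IV. Lower Bounds on the Redundancy

In this section, $C$ denotes positive constants that do not depend on $d$, $m$ or $r$.

### A. Reduction to approximation by powers of two

For $y>0$, define

$$\Phi_d(y)=\min\sum_i\Big(\sqrt{Q(T_i)}-\sqrt{\lambda_i}\Big)^2.\tag{8}$$

The minimum is over partitions $\{T_i\}$ of $\mathcal A^d$ into nonempty sets, and over numbers $\lambda_i$ such that each $y\lambda_i$ is a power of two. Note that $\Phi_d(2y)=\Phi_d(y)$. Fix a minimizer for each $y$, and let $\lambda(y)$ be its smallest $\lambda_i$.

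**Lemma 2.** Let $\kappa=\min\{1,1+\rho\}$. Then $R_d\ge0$. For every $r>R_d$ and every integer $J>d$, there is $\xi>0$ such that

$$\sum_{w\in\mathcal A^n}Q(w)\,\Phi_d\big(\xi Q(w)\big)\le\frac{Jr}\kappa,\qquad0\le n\le J-d.\tag{9}$$

*Proof.* Let $f$ have delay $d$. For a binary word $z$, let $\langle z\rangle$ be the set of infinite binary sequences that begin with $z$; its fair-coin measure is $2^{-|z|}$. Put

$$\mathcal O(s)=\bigcup_{u\in\mathcal A^d}\langle f(su)\rangle,$$

and let $\mu(s)$ be the measure of this set. By Definition 2, the sets $\mathcal O(s)$ with $s$ of a given length are disjoint, and $\mathcal O(sx)\subseteq\mathcal O(s)\subseteq\langle f(s)\rangle$. Also $|f(su)|\ge\log\frac1{\mu(s)}$ for $u\in\mathcal A^d$. Lemma 1 therefore gives

$$\frac1\rho\log\mathbb E\big[2^{\rho|f(X^{n+d})|}\big]\ge nH_{\frac1{1+\rho}}(X)-2\kappa\log\sum_{s\in\mathcal A^n}\sqrt{Q(s)\mu(s)}.\tag{10}$$

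The last sum is at most 1, so $R_d\ge0$.

Now choose $f$ with redundancy below $r$, and set

$$B(s)=\sum_{v\in\mathcal A^J}\sqrt{Q(v)\,\mu(sv)/\mu(s)}.$$

For $n=jJ$, the sum in (10) is at most $(\sup_sB(s))^j$. Hence some word $s$ satisfies

$$B(s)\ge2^{-Jr/(2\kappa)}\ge1-\frac{Jr}{2\kappa}.$$

Fix this $s$ and put $\xi=\mu(s)$.

Let $n\le J-d$. For $w\in\mathcal A^n$, let $z_{w,1},z_{w,2},\ldots$ be the prefix-minimal elements of $\{f(swu):u\in\mathcal A^d\}$. Let $T_{w,i}$ consist of those $u$ for which $f(swu)$ begins with $z_{w,i}$. For each $w$, these sets partition $\mathcal A^d$.

The sets $\langle z_{w,i}\rangle$ are disjoint subsets of $\mathcal O(s)$, so $\sum_{w,i}2^{-|z_{w,i}|}\le\xi$. If $v\in\mathcal A^J$ begins with a word of $wT_{w,i}$, then $\mathcal O(sv)\subseteq\langle z_{w,i}\rangle$. Applying Cauchy–Schwarz within each such group of words $v$ yields

$$B(s)\le\sum_{w,i}\sqrt{Q(w)\,Q(T_{w,i})\,2^{-|z_{w,i}|}/\xi}.$$

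Consequently,

$$\sum_wQ(w)\sum_i\left(\sqrt{Q(T_{w,i})}-\sqrt{\frac{2^{-|z_{w,i}|}}{\xi Q(w)}}\right)^2\le2-2B(s)\le\frac{Jr}\kappa.$$

The inner sum is at least $\Phi_d(\xi Q(w))$. ∎

A long run of one letter is too unlikely to be controlled by (9). The next lemma obtains the same effect by varying the type of a much longer word.

**Lemma 3.** Let $x\in\mathcal A$ and $r>R_d$, and let $m\ge d\ge1$ be an integer. There is $y>0$ such that

$$\Phi_d\big(yQ(x)^n\big)\le Cm^{2K+2}\,r,\qquad n=0,\ldots,m.\tag{11}$$

*Proof.* Let $\mathcal T_n$ be the type class of words with $\lceil m^2Q(x')\rceil$ copies of each letter $x'$, together with $n$ further copies of $x$. Their length $t$ lies in $[m^2,m^2+m+K]$, and each letter count differs from $tQ(x')$ by at most $m+K$. Bounding relative entropy by the $\chi^2$ divergence shows that their type $\hat Q$ satisfies $tD(\hat Q\|Q)\le C$. The standard estimate [14, Lemma 2.6] gives

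$$Q(\mathcal T_n)\ge(t+1)^{-K}\,2^{-tD(\hat Q\|Q)}\ge m^{-2K}/C.$$

Every word of $\mathcal T_n$ has probability $Q(w_0)Q(x)^n$, where $w_0\in\mathcal T_0$. Apply Lemma 2 with $J=m^2+2m+K$, and take $y=\xi Q(w_0)$. ∎

**Lemma 4.** Suppose that $\sigma>0$ and $\Phi_d(y)\le\sigma^2\le q^d/4$. Then $\lambda(y)\ge q^d/4$, and every power of two $\theta\le y\lambda(y)$ satisfies

$$\|y/\theta\|\le3\sigma\,y/\theta.\tag{12}$$

*Proof.* Since $Q(T_i)\ge q^d$, we have $\sqrt{\lambda_i}\ge q^{d/2}-\sigma\ge q^{d/2}/2$. The Euclidean triangle inequality gives $\big|\sqrt{\sum_i\lambda_i}-1\big|\le\sigma$, so $\big|\sum_i\lambda_i-1\big|\le3\sigma$. Finally, each $y\lambda_i/\theta$ is an integer. ∎

**Lemma 5.** If $N>\frac12$, $0<\gamma<1$, and the integer $k$ satisfies $N\gamma^k\le\frac12$, then

$$\max_{0\le j\le k}\big\|N(1+\gamma)^j\big\|\ge\gamma\,2^{-k-1}.\tag{13}$$

*Proof.* Let $i\in\{1,\ldots,k\}$ be least with $N\gamma^i\le\frac12$. Then $\|N\gamma^i\|>\gamma/2$. On the other hand,

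$$N\gamma^i=\sum_{j=0}^i(-1)^{i-j}\binom ijN(1+\gamma)^j,$$

and the binomial coefficients sum to $2^i\le2^k$. ∎

### B. Arbitrary non-dyadic sources

If $Q$ is not dyadic, then $\log Q(x)$ is irrational for some letter $x$. Indeed, suppose all these logarithms are rational, with common denominator $n$. Each mass is then a positive rational multiple of one of the numbers $1,2^{1/n},\ldots,2^{(n-1)/n}$, which are linearly independent over the rationals. Since the masses sum to 1, only the first of these numbers can occur, and $Q$ is dyadic.

We fix such a letter $x$ for the rest of the section.

**Theorem 2.** If $Q$ is not dyadic, then $\overline E\le2\Theta$.

*Proof.* There are integers $t\ge1$ and $e$ such that $2^eQ(x)^t=1+\gamma$, with $\gamma\in(0,1)$ as small as we wish. Fix them, and let $k$ be the least integer with $16q^{-d}\gamma^k\le1$. Thus

$$k=\frac{d\,\Theta}{\log(1/\gamma)}+O(1).$$

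Let $r>R_d$. Lemma 3 with $m=\max\{d,kt\}=O(d)$ gives $y$ such that

$$\Phi_d\big(y(1+\gamma)^j\big)\le\sigma^2:=Cd^{2K+2}r,\qquad j=0,\ldots,k.$$

We claim that $\sigma\ge\gamma q^d4^{-k}/48$. This is clear if $\sigma^2>q^d/4$. Otherwise, let $\theta$ be the largest power of two not exceeding $yq^d/4$, and put $N=y/\theta\in[4q^{-d},8q^{-d})$. Lemma 4 applies to every $y(1+\gamma)^j$ with this same $\theta$, so

$$\big\|N(1+\gamma)^j\big\|\le24\,\sigma q^{-d}2^k,\qquad j=0,\ldots,k.$$

The claim now follows from Lemma 5.

Letting $r\downarrow R_d$ and then $d\to\infty$ gives $\overline E\le2\Theta+4\Theta/\log(1/\gamma)$. Finally, let $\gamma\to0$. ∎

### C. Rational sources

For a rational source there is a second obstruction: each $Q(T_i)$ in (8) lies on a fixed grid. We use two classical results.

- *Baker's theorem* [15, Theorem 3.1]. If $z>0$ is rational and $\log z$ is irrational, there is $B\ge1$ such that $|t\log z-e|\ge(2t)^{-B}$ for all integers $t\ge1$ and $e$.
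- *Van der Waerden's theorem* [16]. For any $k$ and any number of colours, there is $W$ such that every colouring of $\{0,\ldots,W\}$ contains a monochromatic arithmetic progression of $k+1$ terms.

**Theorem 3.** If $Q$ is not dyadic and its masses are integer multiples of $1/b$, then $\overline E\le\frac43\log b$.

*Proof.* Put $M=b^d$ and fix $\epsilon\in(0,1)$. Suppose that $R_d<M^{-4/3-6\epsilon}$ for infinitely many $d$, and consider only large such $d$. Let

$$\sigma=M^{-2/3-2\epsilon},\qquad m=\big\lfloor M^{\epsilon/(2K+2)}\big\rfloor.$$

Lemma 3 gives numbers $y_n=yQ(x)^n$ with

$$\Phi_d(y_n)\le\sigma^2\le\frac1{4M}\le\frac{q^d}4,\qquad0\le n\le m.$$

By Lemma 4, $\lambda(y_n)\ge\frac1{4M}\ge\sigma^2$.

*Colouring.* Give $n$ colour $0$ if $\lambda(y_n)\ge M^{-2/3}$. Otherwise, give it colour

$$1+\left\lfloor\frac{\log\big(4M\lambda(y_n)\big)}{\epsilon\log M}\right\rfloor.$$

At most $2+1/\epsilon$ colours are used. In the second case, the set $T_i$ paired with $\lambda(y_n)$ satisfies

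$$|Q(T_i)-\lambda(y_n)|\le3\sigma\sqrt{\lambda(y_n)}\le3\sigma M^{-1/3}.$$

Since $MQ(T_i)$ is an integer,

$$\|M\lambda(y_n)\|\le3M^{-2\epsilon}.\tag{14}$$

*Choice of a progression.* Let $B$ be Baker's constant for $Q(x)$. Set $\omega=\epsilon/(4KB)$ and $k=\lceil1/\omega\rceil$. Dirichlet's approximation theorem gives integers $1\le t\le M^\omega$ and $e$ with $\delta=|t\log Q(x)-e|\le M^{-\omega}$. Baker's theorem gives $\delta\ge2^{-B}M^{-\epsilon/2}$.

Let $W$ be the van der Waerden number for these parameters. It does not depend on $d$, so $Wt\le m$. Among $0,t,\ldots,Wt$ there is a monochromatic progression $n_0,\ldots,n_k$ with common difference $it$, where $1\le i\le W$. Put $1+\gamma=2^{i\delta}$. Then

$$M^{-\epsilon/2}/C\le\gamma\le CM^{-\omega},\qquad(1+\gamma)^k\le2.\tag{15}$$

Up to factors that are powers of two, the numbers $y_{n_j}$ form a geometric progression with ratio $(1+\gamma)^{\pm1}$. The numbers $M\lambda(y_{n_j})$ form one with the inverse ratio, because $y\lambda(y)$ is always a power of two. By reversing the order if necessary, we may make either ratio equal to $1+\gamma$.

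*Colour 0.* Write $y_{n_j}=2^{e_j}y'(1+\gamma)^j$. Let $\theta$ be the largest power of two not exceeding $y'M^{-2/3}$, and put $N=y'/\theta$. Lemma 4, applied to $y_{n_j}$ and $2^{e_j}\theta$, gives $\|N(1+\gamma)^j\|\le12M^{-2\epsilon}$.

*Any other colour.* Write $M\lambda(y_{n_j})=2^{e_j}y'(1+\gamma)^j$, and put $N=8y'\max_j2^{e_j}$. The numbers $M\lambda(y_{n_j})$ are within a factor $M^\epsilon$ of one another. Hence $N(1+\gamma)^j$ is $M\lambda(y_{n_j})$ times an integer not exceeding $16M^\epsilon$. By (14), $\|N(1+\gamma)^j\|\le48M^{-\epsilon}$.

In both cases $1\le N\le8M^{2/3}$, so $N\gamma^k\le CM^{-1/3}\le\frac12$. Lemma 5 and (15) now give $48M^{-\epsilon}\ge M^{-\epsilon/2}/C$, which is false for large $d$. Since $\epsilon$ was arbitrary, the theorem follows. ∎

## V. Upper Bounds on the Redundancy

In this section and the appendices, $C$ denotes constants that depend only on $\rho$ and on a positive lower bound for $q$. Note that $K\le1/q$ and $p\le1-q$.

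Let $a$ be a letter with $Q(a)=q$, and let $\Omega$ be the set of infinite source sequences. For a word $w$ and a set $Z\subseteq\Omega$, write $wZ$ for the set obtained by prefixing $w$ to the members of $Z$, and put $[w]=w\Omega$. A set has *depth* at most $m$ if membership depends only on the first $m$ letters.

### A. Sets of prescribed probability

The accuracy available at depth $k$ is measured by

$$\varepsilon_k=\max_{t\in[1/3,\,2/3]}\ \min_{S\subseteq\mathcal A^k}|Q(S)-t|.\tag{16}$$

This sequence is non-increasing. Adding words one at a time shows that $\varepsilon_k\le p^k$. For the next two definitions and lemmas, fix $k$ with $p^k\le q/20$.

**Definition 4.** A *comb of length 0* is a set $Z$ of depth at most $k$ with $\frac14\le Q(Z)\le\frac34$. A *comb of length* $m\ge1$ is a set $Z=S\cup aZ'$ with $\frac14\le Q(Z)\le\frac34$, where $Z'$ is a comb of length $m-1$, and $S$ has depth at most $k$ and is disjoint from $[a]$.

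A comb of length $m$ has depth at most $m+k$, and its complement is a comb of the same length.

**Lemma 6.** For every $t\in[\frac13,\frac23]$ and $m\ge0$, there is a comb $Z$ of length $m$ with $|Q(Z)-t|\le q^m\varepsilon_k$.

*Proof.* Since $\varepsilon_k\le\frac1{12}$, any set with this accuracy has probability in $[\frac14,\frac34]$. The case $m=0$ is therefore (16).

For $m\ge1$, the interval $[t-\frac{2q}3,\,t-\frac q3]$ lies in $[0,1-q]$, because $q\le\frac12$. Its length is at least $p^k$, so it contains $Q(S)$ for some set $S$ of depth at most $k$ disjoint from $[a]$. Apply the induction hypothesis to $(t-Q(S))/q\in[\frac13,\frac23]$ to obtain $Z'$, and take $Z=S\cup aZ'$. ∎

**Definition 5.** An $h$-*state* is a set $\bigcup_{w\in\mathcal B}wZ_w$, where $\mathcal B$ is a nonempty prefix-free set of words of lengths between 1 and $h$, and each $Z_w$ is $\Omega$ or a comb. The representation is regarded as part of the state.

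The next lemma splits a set into parts whose probabilities range over many scales. Once a common prefix is removed, each part is again a state, and $h$ does not grow.

**Lemma 7.** There is an integer $h$ with $4k\le h\le Ck$ for which the following holds for every $d\ge5h$. Let $Z$ be $\Omega$ or a comb. Let $\tau_1,\ldots,\tau_N>0$ sum to $Q(Z)$, and suppose that the tails $r_i=\tau_i+\cdots+\tau_N$ satisfy

$$\tfrac18r_i\le r_{i+1}\le\tfrac34r_i\quad(i<N),\qquad r_N\ge q^{d-3h}.\tag{17}$$

Then $Z$ has a partition into sets $T_i=s_iT_i'$, where $s_i$ is a word and $T_i'$ is an $h$-state, such that

$$|Q(T_i)-\tau_i|\le2q^{d-3h}\varepsilon_k.\tag{18}$$

The part containing a sequence of $Z$ is determined by the first $d-h$ letters of that sequence.

*Proof.* See Appendix A. ∎

### B. A non-asymptotic bound

**Theorem 4.** For all integers $d\ge0$ and $k\ge1$,

$$R_d\le C^k\max\Big\{q^{2d},\ \big(q^d\varepsilon_k\big)^{4/3}\Big\}.\tag{19}$$

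*Proof.* By the monotonicity of $\varepsilon_k$, and after enlarging $C$, we may assume $p^k\le q/20$. Take $h$ from Lemma 7. The symbol-by-symbol code with lengths $\lceil\log\frac1{Q(x)}\rceil$ has redundancy at most 1 by (4). This proves (19) for $d<5h$, so assume $d\ge5h$. Set

$$A=\max\big\{16q^{d-3h},\,(q^d\varepsilon_k)^{2/3}\big\},\qquad\delta=q^{d-3h}\varepsilon_k,$$

and choose the integer $L$ with $A\le2^{-L}<2A$. Since $d\ge5h$ and $q^h\le40^{-4}$,

$$16q^{d-3h}\le2^{-L}\le q^h/8.\tag{20}$$

*Cells and codewords.* Consider an $h$-state $T=\bigcup_{w\in\mathcal B}wZ_w$, and let

$$\beta_w=\frac{Q(w)Q(Z_w)}{Q(T)}\ge\frac{q^h}4.$$

Choose integers $n_w$ with $|n_w-2^L\beta_w|\le1$ and $\sum_wn_w=2^L$. By (20), $n_w\ge2^Lq^h/8\ge1$.

Every positive integer has a base-2 expansion with digits in $\{1,2\}$. We may therefore write

$$n_w2^{-L}=\sum_{i=1}^{N_w}2^{-\ell_{w,i}},\qquad\ell_{w,1}\le\cdots\le\ell_{w,N_w}=L,$$

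where consecutive exponents differ by at most 1 and no exponent occurs more than twice. Put

$$\tau_{w,i}=Q(Z_w)\,\frac{2^{L-\ell_{w,i}}}{n_w}\ge\frac{2^{-\ell_{w,i}}}4.$$

Each tail of this sequence is at most four times its first term, and each term is at least half its predecessor. Together with (20), this verifies (17).

Lemma 7 partitions $Z_w$ into sets $T_{w,i}=s_{w,i}T'_{w,i}$. The *cells* $wT_{w,i}$ partition $T$. Since $\sum_{w,i}2^{-\ell_{w,i}}=1$, we can assign to them a prefix code with lengths $\ell_{w,i}$.

*The encoder.* Stage $j$ has a position $t_j$ and a state, which contains the sequence $(X_{t_j+1},X_{t_j+2},\ldots)$. Initially $t_1=0$ and the state is $\Omega=\bigcup_xx\Omega$.

At time $t_j+d$, the encoder finds the cell $wT_{w,i}$ containing this sequence. This requires at most $|w|+d-h\le d$ letters. It emits the codeword of the cell, and moves to position $t_{j+1}=t_j+|ws_{w,i}|>t_j$ and state $T'_{w,i}$.

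*Delay.* Take two inputs of length $n+d$ that differ within their first $n$ letters. For each input, every stage with $t_j\le n$ has been emitted. If the cells agreed in all these stages, the inputs would agree up to a position beyond $n$. Thus the cells differ at some such stage. At the first one, the states and previous outputs coincide, and two distinct words of a prefix code are emitted. Hence the code has delay $d$.

*Redundancy.* By (4), it suffices to analyze the code under $Q$. Given the cells of the earlier stages, the letters up to position $t_j$ are known, and the remaining sequence has law $Q$ conditioned on the current state. The conditional probability of the next cell is therefore $2^{-\ell_{w,i}}\zeta_{w,i}$, where

$$\zeta_{w,i}=\frac{2^L\beta_w}{n_w}\cdot\frac{Q(T_{w,i})}{\tau_{w,i}}.$$

The first factor differs from 1 by at most $8q^{-h}2^{-L}\le1$. By (18) and (20), the second differs from 1 by at most $8\delta\,2^{\ell_{w,i}}\le\frac12$. Thus $\zeta_{w,i}\le3$ and

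$$|\zeta_{w,i}-1|\le8q^{-h}2^{-L}+16\,\delta\,2^{\ell_{w,i}}.$$

Since $|\mathcal B|\le K^h$ and $\sum_i2^{\ell_{w,i}}\le4\cdot2^L$, every state satisfies

$$\sum_{w,i}2^{-\ell_{w,i}}(\zeta_{w,i}-1)^2\le\chi:=128\,q^{-2h}2^{-2L}+2048\,K^h\delta^22^L.\tag{21}$$

Let $\rho'=\max\{\rho,1\}$. We have $\sum_{w,i}2^{-\ell_{w,i}}(\zeta_{w,i}-1)=0$, so Taylor's theorem on $[0,3]$ gives

$$\sum_{w,i}2^{-\ell_{w,i}}\,\zeta_{w,i}^{1+\rho'}\le1+C\chi.\tag{22}$$

Let $\zeta_j$ be the value realized at stage $j$, and let $J_n\le n$ be the number of stages emitted by time $n$. The event that the first $J_n$ cells take their observed values contains the cylinder $[X^n]$. Therefore

$$Q(X^n)\,2^{|f(X^n)|}\le\prod_{j\le J_n}\zeta_j.$$

Whether $j\le J_n$ is determined by the first $j-1$ cells. Iterating (22) yields

$$\mathbb E_Q\Big[\prod_{j\le J_n}\zeta_j^{\rho'}\Big]\le(1+C\chi)^n.$$

By Lemma 1b), $D_{1+\rho}(Q^n\|2^{-|f|})\le\frac n{\rho'}\log(1+C\chi)$. Hence $R_d\le C\chi$.

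Finally, $2^{-2L}\le4A^2$ and $\delta^22^L\le q^{-6h}A^2$. Since $h\le Ck$, (21) gives (19). ∎

### C. Completion of the proof of Theorem 1

Call a real number $m$-*simple* if it is a root of a nonzero integer polynomial of degree at most $m$ whose coefficients are at most $2^m$ in absolute value. There are finitely many $m$-simple numbers.

**Lemma 8.** There is an integer $c\le C$ with the following property. Let $m\ge2$, and suppose that $Q(a)/Q(y)$ is not $m$-simple for some letter $y$. Then

$$\varepsilon_{cmJ}\le2^{-m^2J/2}\qquad\text{for all sufficiently large }J.\tag{23}$$

*Proof.* See Appendix B. ∎

*Proof of Theorem 1.* Theorem 4 with $k=1$ gives $R_d\le Cq^{4d/3}$. Together with Theorem 2, this proves a). Item c) follows from a) and Theorem 3.

For b), suppose that some ratio $Q(a)/Q(y)$ is not $m$-simple. Take $J=\lceil d\Theta/m^2\rceil$ and $k=cmJ$. For large $d$, (23) gives $\varepsilon_k\le q^{d/2}$, so (19) gives $R_d\le C^kq^{2d}$. Since $k=c\Theta d/m+O(1)$,

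$$\underline E\ge2\Theta-\frac Cm.\tag{24}$$

The ratios $Q(a)/Q(y)$ determine $Q$ by rational operations. If $Q$ has a transcendental mass, one of these ratios is therefore transcendental. Then (24) holds for every $m$, and (7) follows from Theorem 2.

The constant in (24) is uniform over $q\ge\eta$. Choose $m$ with $C/m\le\eta$. Only finitely many $Q$ have all their ratios $m$-simple, and every other $Q$ with $q\ge\eta$ satisfies $\underline E\ge2\Theta-\eta$. ∎

## Appendix A: Proof of Lemma 7

Let $g$ and $g'$ be the least integers with

$$p^g\le q^{2k}/50,\qquad p^{g'}\le q^g/3,$$

and put $h=g+g'$. Then $2k\le g\le g'$ and $4k\le h\le Ck$.

*Step 1: ordering the set.* If $Z$ is a comb of length at least $k$, put $Y=Z\cap[a^k]$, which equals $a^kZ'$ for a comb $Z'$. Otherwise put $Y=\varnothing$. In either case $F=Z\setminus Y$ has depth at most $2k$. Since $Q(Y)\le q^k\le\frac1{40}$ and $Q(Z)\ge\frac14$, we have $Q(F)\ge0.9\,Q(Z)$.

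This decomposition shows that $Z$ is an $h$-state, which settles the case $N=1$. Assume from now on that $N\ge2$.

Order words lexicographically, with $a$ as the first letter. To each word $v$ with $|v|\ge2k$ and $[v]\subseteq F$, attach a half-open interval $I(v)$ of length $Q(v)$, so that the intervals of the words of any one length tile $[0,Q(F))$ in order. The intervals of the one-letter extensions of $v$ then tile $I(v)$. Let $u$ be the first such word of length $2k$, so that

$$I(ua^j)=[0,\,Q(u)q^j).$$

For $i\ge2$, (17) gives $1.1r_i\le0.825\,Q(Z)<Q(F)$.

*Step 2: the prefixes.* Let $s_i$ be the longest word of the form $ua^j$, $j\ge0$, whose probability is at least $1.1r_i$. If there is none, let $s_i$ be empty. In particular, $s_1$ is empty, and each $s_i$ is a prefix of $s_{i+1}$. In both cases,

$$r_i\le Q(s_i)\le1.1\,q^{-2k}r_i,\qquad Q(s_i)\le q^{|s_i|-2k}.\tag{25}$$

Combining (25) with (17) gives

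$$p^{|s_{i+1}|-|s_i|}\ge\frac{Q(s_{i+1})}{Q(s_i)}\ge\frac{q^{2k}}{8.8}>p^g,\qquad q^{|s_i|-2k}\ge r_N\ge q^{d-3h}.$$

Therefore

$$|s_{i+1}|-|s_i|<g,\qquad|s_i|\le d-3h+2k.\tag{26}$$

*Step 3: nested sets.* Fix $i\ge2$. Every word of length at least $|s_i|+g$ whose interval meets $[0,1.1r_i)$ begins with $s_i$. Those of length $|s_i|+g$ have probability at most $Q(s_i)p^g\le0.022\,r_i$. Hence one of them, $v_i$, satisfies

$$I(v_i)\subseteq[0.9r_i,\,r_i].$$

Those of length $|s_i|+g'$ have probability at most $Q(s_i)q^g/3\le Q(v_i)/3$. Some endpoint $x_i$ of their intervals therefore satisfies

$$\tfrac13Q(v_i)\le x_i-r_i\le\tfrac23Q(v_i).$$

Let $G_i$ be the union of the cylinders of length $|s_i|+g'$ whose intervals lie in $[0,x_i)$. Then $Q(G_i)=x_i<1.1r_i$ and $[v_i]\subseteq G_i\subseteq F\cap[s_i]$.

By (26), the integer $m_i=d-h-|s_i|-g-k$ is non-negative. Lemma 6 gives a comb $Z_i$ of length $m_i$ whose probability is within $q^{m_i}\varepsilon_k$ of $(x_i-r_i)/Q(v_i)$. Put $V_i=G_i\setminus v_iZ_i$. By (25), and since $g+3k\le2h$,

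$$|Q(V_i)-r_i|\le Q(v_i)\,q^{m_i}\varepsilon_k\le q^{d-h-g-3k}\varepsilon_k\le q^{d-3h}\varepsilon_k.\tag{27}$$

The set $V_i$ has depth at most $d-h$, by (26) and the choice of $m_i$.

For $2\le i<N$ we have $x_{i+1}<1.1r_{i+1}<0.9r_i$, so $G_{i+1}\subseteq G_i\setminus[v_i]\subseteq V_i$. With $V_1=Z$ and $V_{N+1}=\varnothing$, the sets $V_1,\ldots,V_{N+1}$ are thus nested.

*Step 4: the parts.* Let $T_i=V_i\setminus V_{i+1}$. Then (27) implies (18), and within $Z$ the part is determined by the first $d-h$ letters. Explicitly,

$$T_1=(F\setminus G_2)\ \cup\ Y\ \cup\ v_2Z_2,$$

$$T_i=\big(G_i\setminus(G_{i+1}\cup[v_i])\big)\ \cup\ v_i(\Omega\setminus Z_i)\ \cup\ v_{i+1}Z_{i+1}\qquad(i\ge2),$$

where terms with index $N+1$ are omitted.

Each $T_i$ is nonempty and lies in $[s_i]$. By (26), the first set in each union has depth at most $|s_i|+h$, so it is a union of cylinders of that length. These cylinders are disjoint from the cylinders that carry the remaining terms, and the latter are disjoint from each other. They are among $[v_i]$, $[v_{i+1}]$ and $[a^k]$, and their words extend $s_i$ by between 1 and $2g\le h$ letters. Removing the prefix $s_i$ therefore leaves an $h$-state. ∎

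## Appendix B: Proof of Lemma 8

Put $t=Q(a)/Q(y)\le1$. Since $t$ is not $m$-simple, $y\ne a$.

*Step 1: a polynomial with a small nonzero value.* There are $(2^m+1)^{m+1}$ polynomials of degree at most $m$ with coefficients in $\{0,\ldots,2^m\}$. Their values at $t$ are distinct and lie in $[0,(m+1)2^m]$. By the pigeonhole principle, the difference $F$ of some two of them satisfies

$$0<\gamma:=F(t)\le(m+1)2^{-m^2}\le2^{-m^2/2}.$$

The absolute values of the coefficients of $F$ sum to at most $(m+1)2^m\le4^m$.

*Step 2: approximating an arbitrary number.* Let $z\in[0,1]$ and $n=mJ$. The greedy expansion of $z$ in base $1/\gamma$ gives integers $0\le e_j\le1/\gamma$ with

$$\Big|z-\sum_{j=1}^Je_j\gamma^j\Big|\le\gamma^J.$$

The integer polynomial $G=\sum_je_jF^j$ has degree at most $n$ and satisfies $|G(t)-z|\le\gamma^J$. Its coefficients $G_0,\ldots,G_n$ are bounded in absolute value by $J\gamma^{-1}4^n$. This is at most $8^n$ for all large $J$, uniformly in $z$.

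*Step 3: realizing the polynomial by source words.* For $0\le i\le n$, let

$$U_i=\big\{u\,a^iy^{n-i}:\ u\in\{ay,ya\}^{3n+1}\big\}.$$

These are disjoint sets of $2\cdot8^n$ words, each of length $7n+2\le9n$. Every word of $U_i$ has probability $\omega t^i$, where

$$\omega=\big(Q(a)Q(y)\big)^{3n+1}Q(y)^n\ge q^{9n}.$$

Their union $U$ satisfies $Q(U)\le\big(2Q(a)Q(y)\big)^{3n+1}\le\frac13$.

Let $c$ be the least integer with $p^c\le q^9$, and put $k=cn$. Then $k\ge9n$ and $p^k\le\omega$. Fix a target $\tau\in[\frac13,\frac23]$. Since $\tau-\frac12Q(U)\in[0,1-Q(U)]$, adding words one at a time gives a set $S\subseteq\mathcal A^k$, none of whose words begins with a word of $U$, such that

$$z:=\frac{\tau-\frac12Q(U)-Q(S)}\omega\in[0,1].$$

Take $G$ from Step 2 for this $z$. For each $i$, choose $8^n+G_i$ words of $U_i$ and add all their extensions of length $k$ to $S$. The resulting set has probability

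$$Q(S)+\tfrac12Q(U)+\omega\,G(t),$$

which differs from $\tau$ by at most $\omega\gamma^J\le2^{-m^2J/2}$. This proves (23). ∎
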